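\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Id{\operatorname{Id}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\vol{\operatorname{vol}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\e{{\mathbf e}}
\def\sS{{\mathsf S}}
\def\eps{\varepsilon}
\def\th{\theta}
\def\dt{\delta}
\def\la{\lambda}
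\def\ga{\gamma}
\def\ka{\kappa}
\def\OC{\Omega^{\CC}}

\begin{document}

\title[Liv\v{s}ic theorem over integrable systems]{The Liv\v{s}ic theorem for matrix cocycles over integrable systems with several frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Liv\v{s}ic theorem for real-analytic matrix cocycles over the integrable map $f(\th,I)=(\th+I,I)$ with any number of frequencies. The cocycle need not belong to a family or be close to the identity, and no arithmetic condition is imposed.

Namely, if $\eta$ has trivial periodic data, then
$$\eta=\phi\circ f\cdot\phi^{-1},$$
where $\phi$ is analytic on every invariant torus, with locally uniform bounds, and is jointly analytic outside a locally finite union of double resonances. The exceptional set cannot be omitted.

We also identify the obstruction to removing this set as a curvature carried by the periodic tori. It follows that an analytic solution exists as soon as there is a continuous one, or one to first order along each periodic torus.
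\end{abstract}
\maketitle

\section{Introduction}

Let $U\subset\RR^d$ be open, let $\M=\TT^d\times U$, and let $f(\th,I)=(\th+I,I)$. Given a real-analytic map $\eta:\M\to\G=GL(n,\CC)$, we want to know when $\eta$ is a \emph{coboundary}, that is, when some $\phi:\M\to\G$ solves
\begin{equation}\label{cob}
\phi\circ f=\eta\cdot\phi ,
\end{equation}
and how regular $\phi$ can be. The iterates $\eta^{(j)}$, $j\in\ZZ$, are defined by $\eta^{(0)}=\Id$ and $\eta^{(j+1)}=\eta\circ f^j\cdot\eta^{(j)}$. The following condition is necessary for the existence of any solution.

\begin{definition}
The cocycle $\eta$ satisfies the Periodic Orbit Condition (POC) if $\eta^{(q)}(\cdot,I)=\Id$ whenever $I\in U$, $q\ge1$ and $qI\in\ZZ^d$.
\end{definition}

Our main result, Theorem~\ref{main}, says that POC alone yields a locally bounded solution, which is analytic off a set of codimension two.

\medskip

Over \emph{hyperbolic} systems, the sufficiency of POC goes back to Liv\v{s}ic \cite{Liv}, who treated commutative groups and cocycles close to the identity; see also \cite{LW}. Kalinin \cite{Kal} removed the closeness assumption for matrix cocycles, and Avila, Kocsard and Liu \cite{AKL} did so for cocycles of diffeomorphisms. These proofs rest on exponential shadowing by periodic orbits, which our map $f$ lacks.

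Over \emph{integrable} systems, the commutative equation was solved by de la Llave \cite{Lla}, in connection with Poincar\'e's obstructions to uniform integrability. The closest work to ours is that of de la Llave and Saprykina \cite{LS}. They consider an analytic family $\eta_\eps$ with $\eta_0=\Id$, all of whose members satisfy POC, and construct analytic solutions for small $\eps$. They point out that the problem is open for a single cocycle near the identity and, even more so, for a cocycle far from it. The last problem, the counterpart of Kalinin's theorem, is the one solved here.

On each invariant torus, $\eta$ is a \emph{quasi-periodic} cocycle with $d$ frequencies. From this point of view, Theorem~\ref{main} is a global reducibility theorem that is uniform in the frequency vector, Liouville vectors included.

The problem is also related to \emph{transparent connections}, whose holonomy along all closed geodesics is trivial \cite{Pat}. Non-flat ones can be built from Ward's solitons \cite{War,DT}, and they are responsible for the exceptional set.

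\subsection{Notations and the main theorems}

We write $\e(x)=e^{2\pi ix}$ and $x\cdot y=\sum x_iy_i$. We denote by $B(I_0,\rho)$ the ball in $\CC^d$, and put
$$
\TT^d_\rho=\{\th\in\CC^d/\ZZ^d:\ |\Im\th|<\rho\},\qquad \M_\rho(I_0)=\TT^d_\rho\times B(I_0,\rho).
$$
The letters $C,c$ stand for positive constants that may change from line to line.

A \emph{resonance} of $I\in\RR^d$ is a vector $k\in\ZZ^d$ with $k\cdot I\in\ZZ$. The \emph{rank} of $I$ is the rank of its group of resonances. Let $S_K$ be the set of $I$ having two linearly independent resonances of length at most $K$. It is a locally finite union of affine subspaces of codimension two.

\begin{theorem}\label{main}
Let $d,n\ge1$ and let $\eta:\M\to GL(n,\CC)$ be real-analytic. The following are equivalent.
\begin{itemize}
\item[$(A)$] $\eta$ satisfies POC.
\item[$(B)$] Equation \eqref{cob} has a solution $\phi$ on $\M$ with the following property. For every open $V\Subset U$ there are $\dt,K>0$ such that
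\begin{itemize}
\item[--] for every $I\in V$, the map $\phi(\cdot,I)$ is holomorphic on $\TT^d_\dt$, and $\|\phi^{\pm1}\|\le K$ there;
\item[--] $\phi$ is real-analytic on $\TT^d\times(V\setminus S_K)$.
\end{itemize}
\end{itemize}
\end{theorem}

For $d=2$, for example, the solution is analytic off a discrete set of periodic tori.

A \emph{connection} is a $d$-tuple $A=(A_1,\dots,A_d)$ of analytic matrix functions on $\TT^d$. It is \emph{flat} if $\partial_iA_j-\partial_jA_i=[A_i,A_j]$ for all $i,j$. Under POC, each rational frequency $r=p/q\in U$ carries the connection
$$
A^r(\th)=q^{-1}\,\partial_I\eta^{(q)}(\th,r),
$$
which does not depend on the choice of the denominator $q$.

\begin{theorem}\label{second}
For a real-analytic $\eta:\M\to GL(n,\CC)$, the following are equivalent.
\begin{itemize}
\item[$(A)$] $\eta$ satisfies POC, and all the connections $A^r$ are flat.
\item[$(B)$] For each $r\in U\cap\QQ^d$ there is a smooth $\G$-valued $\phi$, defined near $\TT^d\times\{r\}$, with $\phi\circ f-\eta\phi=O(|I-r|^2)$.
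\item[$(C)$] Equation \eqref{cob} has a continuous solution on $\M$.
\item[$(D)$] Equation \eqref{cob} has a real-analytic solution on $\M$.
\end{itemize}
\end{theorem}

For families we obtain solvability at every value of the parameter.

\begin{corollary}\label{families}
Let $\eps$ range over a connected space. Let the cocycles $\eta_\eps$ be holomorphic on a fixed complex neighborhood of $\M$, and depend continuously on $\eps$ in the compact-open topology. If all of them satisfy POC and one of them is $\Id$, then each of them is an analytic coboundary on $\M$.
\end{corollary}

\subsection{Comments on the proof}

We argue by induction on $d$. Sections~\ref{sec:local} and \ref{sec:one} supply the tools and the base of the induction: a perturbative statement, the case $d=1$, and a criterion for passing from one torus to its neighbors. With these, the inductive hypothesis gives a solution near every frequency of rank one. This is an open dense set of frequencies, but it comes with no estimates.

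The core of the paper is Section~\ref{sec:cont}, where the solution is continued through \emph{non-real} frequencies. On a complexified rational line with denominator $m$, equation \eqref{cob} is elliptic, and its solution is meromorphic with $O(m\log m)$ poles. Rational lines are so numerous that one polynomial of low degree clears the poles on enough of them to permit interpolation. This yields very accurate meromorphic approximations of $\phi$, and the Hartogs phenomenon carries them across the real space. As a result, $\log\|\eta^{(N)}\|$ grows more slowly than any power of $N$. In Section~\ref{sec:bounded}, an extrapolation argument improves this to a uniform bound.

Continuation by rapid rational approximation goes back to Gonchar \cite{Gon}, and continuation along parallel lines with small singular sets to Sadullaev and Chirka \cite{SC}. Their theorem needs a non-pluripolar set of lines, and Levi-type theorems need a bounded number of poles (see \cite{Iva}). Here the lines are countable and the number of poles is unbounded, so we build the approximations directly, by the counting argument of Siegel's lemma.

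\subsection{Various remarks}

\begin{remark}
For $d\ge2$, the set $S_K$ cannot be omitted from Theorem~\ref{main}, even for $SU(2)$; see Section~\ref{sec:Lie}. We do not know whether $\phi$ is always meromorphic across it.
\end{remark}

\begin{remark}
The paper \cite{LS} allows values in a Banach algebra. Our proof uses finite dimension in Proposition~\ref{onefreq} and Lemma~\ref{lines}, and says nothing about Banach algebras. We take $U$ open because analyticity at a frequency requires POC on a full neighborhood of it.
\end{remark}

\begin{remark}
We use freely the two-constants theorem, the inequalities of Markov and Remez \cite[Ch.~5]{BE}, and H\"ormander's estimate \cite[Ch.~VIII]{Dem}. The last one is needed in the following form. On a Stein domain in $\CC^\nu$ or $\CC^\nu/\ZZ^\nu$, let $\varphi$ be strictly plurisubharmonic, with Levi form at least $c$ on the support of a closed $(0,1)$-form $g$. Then $\bar\partial u=g$ has a solution with $\int|u|^2e^{-\varphi}\le Cc^{-1}\int|g|^2e^{-\varphi}$.
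\end{remark}

\section{Local solvability of the coboundary equation}\label{sec:local}

Until the end of the proof of Theorem~\ref{main}, all cocycles are analytic and satisfy POC. By analytic continuation, POC also holds for complex $\th$.

\subsection{Regular frequencies}

We call $I_0\in U$ \emph{regular} if \eqref{cob} has an analytic solution near $\TT^d\times\{I_0\}$. Let $\Omega$ be the open set of regular frequencies. A continuous function invariant under an iterate of $f$ does not depend on $\th$. Hence there is a unique analytic solution on $\TT^d\times\Omega$ with $\phi(0,I)=\Id$. We call it the \emph{normalized} solution.

POC and regularity are preserved by analytic conjugacies $\eta\mapsto(\psi\circ f)^{-1}\eta\psi$, by the action of $GL(d,\ZZ)$ on $(\th,I)$, by integer translations of $I$, and by passing to the inverse transpose $\eta^{-T}$. We also use the rescaled cocycles
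$$
\eta_{p,q}(\th,J)=\eta^{(q)}\big(\th,(p+J)/q\big),\qquad p\in\ZZ^d,\quad q\ge1 .
$$
They are cocycles over $(\th,J)\mapsto(\th+J,J)$, and they satisfy POC.

\begin{lemma}\label{rescale}
$J$ is regular for $\eta_{p,q}$ if and only if $(p+J)/q$ is regular for $\eta$.
\end{lemma}

\begin{proof}
A solution for $\eta$ gives one for $\eta_{p,q}$. Conversely, if $J$ is regular, then after a conjugacy $\eta^{(q)}=\Id$ near $(p+J)/q$. So $\eta\circ f^q=\eta^{(q+1)}=\eta$, and $\eta$ does not depend on $\th$. At rational points with denominator $q'$ prime to $q$ we have $\eta^q=\eta^{q'}=\Id$. Such points are dense, so $\eta=\Id$.
\end{proof}

\begin{lemma}\label{poly}
Let $r\in U$ and $qr\in\ZZ^d$, and fix $\th$ and $j$. The terms of degree $\mu$ in the Taylor series of $\eta^{(j+q\nu)}(\th,\cdot)$ at $r$ are polynomials in $\nu\in\ZZ$ of degree at most $\mu$.
\end{lemma}

\begin{proof}
Let $\mathcal T\psi=\psi\circ f\cdot\eta$ act on formal power series in $I-r$ whose coefficients are analytic in $\th$. Then $\mathcal T^j\Id=\eta^{(j)}$. By POC, $\mathcal T^q-1$ raises the order of a series by at least one. Now use $\mathcal T^{q\nu}=\sum_\mu\binom\nu\mu(\mathcal T^q-1)^\mu$.
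\end{proof}

\subsection{Cocycles close to the identity}

We use a Newton scheme, as in \cite{LS}, with a weight in place of their parameter. The linear step sums Fourier coefficients along dual orbits, as in \cite{Vee}.

\begin{proposition}\label{local}
For each $\rho>0$ there are $\eps,\rho'>0$ with the following property. If $\eta$ is holomorphic and $\|\eta-\Id\|\le\eps$ on $\M_\rho(I_0)$, then \eqref{cob} has a holomorphic solution on $\M_{\rho'}(I_0)$ with $\|\phi^{\pm1}\|\le2$.
\end{proposition}

\begin{proof}
Put $x=I-I_0$, $y=\Im(\th,I)$, and
$$
\omega=\Re(x\cdot x)+|y|,\qquad D_t=\{|x|<1/4,\ \omega<t\}.
$$
For $|x|<1/4$, the function $\omega$ is $2$-Lipschitz and $\omega\ge|\Re x|^2+\frac34|y|$. Fix a small $t_0$, so that $D_{t_0}\Subset\M_\rho(I_0)\cap\{|x|<1/4\}$.

For the iterative step, let $t\in[t_0/2,t_0]$, let $L$ be large, and suppose that
\begin{equation}\label{hyp}
\eta=\Id+\beta,\qquad\|\beta\|\le e^{L(\omega-t)}\quad\text{on }D_t .
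\end{equation}
Put $\la=3L/2$. We write $\lesssim$ for an inequality up to a factor $\la^C$.

\emph{Approximation.} The function $b=\beta e^{-\la x\cdot x}$ satisfies $\|b\|\le e^{\la(|y|-\omega)}$. Let $\chi$ be a cutoff equal to $1$ on $D_{t-2/\la}$ and to $0$ off $D_{t-1/\la}$, with $|\nabla\chi|\le C\la$. View $\chi b$ as a function on $\CC^{2d}/\ZZ^{2d}$. We have $\|\bar\partial(\chi b)\|\lesssim e^{\la(|y|-t)}$. H\"ormander's estimate with the weight $2\la|y|+\sqrt{1+|y|^2}$ gives an entire periodic $\tilde b$ such that $\chi b-\tilde b$ has weighted $L^2$ norm $\lesssim e^{-\la t}$. By Parseval's identity, $\tilde b$ is a combination of the monomials $\e(k\cdot\th+l\cdot I)$ with $2\pi|(k,l)|\le\la+1$. The mean value inequality on balls of radius $c/\la$ gives
\begin{equation}\label{approx}
\begin{aligned}
\|b-\tilde b\|&\lesssim e^{\la(|y|-t)}&&\text{on }D_{t-3/\la},\\
\|\tilde b\|&\lesssim e^{-\la t}&&\text{on }\TT^{2d}\setminus D_{t-3/\la}.
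\end{aligned}
\end{equation}

\emph{Use of POC.} A subscript $k$ denotes a Fourier coefficient in $\th$. Let $I$ be real with $|x|^2<t-3/\la$, let $|k|\le\la$ and $k\cdot I\in\ZZ$, and put $\sigma=e^{L(|x|^2-t)}$. We claim that $\|\beta_k(I)\|\lesssim\sigma^{3/2}$.

This is clear if $\sigma\ge\la^{-6}$. Otherwise let $N=\lceil\sigma^{-1/2}\rceil$. There is a rational $I'$, with denominator $q\le\la N$, such that $k\cdot I'=k\cdot I$ and $|I'-I|\le C/N$. To find it, round $I$ to $N^{-1}\ZZ^d$ and, if $k\ne0$, correct a coordinate for which $|k_i|$ is largest. Expanding the product $\eta^{(q)}(\th,I')=\Id$ gives
$$
\Big\|\sum_{0\le j<q}\beta(\th+jI',I')\Big\|\le Cq^2\sigma^2 .
$$
The $k$th coefficient of the sum is $q\beta_k(I')$. By Cauchy's estimate, $\|\beta_k(I)-\beta_k(I')\|\le C\la\sigma/N$. The claim follows. Together with \eqref{approx}, it gives
\begin{equation}\label{resonant}
\|\tilde b_k\|\lesssim e^{-\la t}\quad\text{on the group }Z_k=\{I\in\TT^d:\ k\cdot I\in\ZZ\}.
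\end{equation}

\emph{The linear equation.} Composition with $f$ sends the monomial $(k,l)$ to $(k,l+k)$. In each orbit that meets the spectrum of $\tilde b$, choose one element of that spectrum. Then $\tilde b=a\circ f-a+r$, where $a$ is a trigonometric polynomial with $a_0=0$, and $r$ involves only the chosen monomials. The coefficients of $r$ are the sums of those of $\tilde b$ along orbits. These sums are Fourier coefficients of $\tilde b_k|_{Z_k}$, so \eqref{resonant} gives $\|r\|\lesssim e^{\la(|y|-t)}$. With $\alpha=ae^{\la x\cdot x}$ we obtain
$$
R:=\beta-(\alpha\circ f-\alpha),\qquad\|R\|\lesssim e^{\la(\omega-t)}\quad\text{on }D_{t-3/\la}.
$$

For $k\neq0$ we have $\alpha_k=(\beta-R)_k/(\e(k\cdot I)-1)$. Consider the discs $I+\zeta k/|k|^2$ with $|\zeta|\le1/(10\la)$ and with $|\zeta|\le3/(10\la)$. On the boundary of one of them, the divisor has modulus at least $c/\la$. Apply the maximum principle to $\alpha_k(I)\e(k\cdot\th)$ and sum over $k$. This gives
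$$
\|\alpha\|,\ \|\alpha\circ f\|\lesssim e^{L(\omega-t)}\quad\text{on }D_{t-4/\la},
$$
where the second bound comes from $\alpha\circ f=\alpha+\beta-R$.

\emph{Iteration.} Put $t'=t-C'\la^{-1}\log\la$, with $C'$ large. On $D_{t'}$ we have $\|\alpha\|,\|\alpha\circ f\|\le1/\la$. The conjugated cocycle
$$
(\Id+\alpha\circ f)^{-1}\eta\,(\Id+\alpha)=\Id+(\Id+\alpha\circ f)^{-1}(R+\beta\alpha)
$$
satisfies POC, and it satisfies \eqref{hyp} with $(\la,t')$ in place of $(L,t)$.

Start with $t=t_0$, a large $L_0$, and $\eps=e^{-L_0t_0}$. The total loss in $t$ is less than $t_0/2$. So the product of the factors $\Id+\alpha$ converges on $D_{t_0/2}$ to the required solution.
\end{proof}

\subsection{The connection attached to a torus}

For a connection $A$, let $\eta_A(\th,J)$ be the transport along the segment from $\th$ to $\th+J$. That is, $\eta_A=Y(1)$, where $\dot Y=J\cdot A(\th+tJ)\,Y$ and $Y(0)=\Id$. We call $A$ \emph{transparent} if $\eta_A(\cdot,J)=\Id$ for all $J\in\ZZ^d$. If $A$ is flat and transparent, then $\eta_A(\th,J)=\psi(\th+J)\psi(\th)^{-1}$, with $\psi$ periodic and holomorphic on the same strip as $A$.

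Let $\mathcal C(\rho,C)$ be the class of pairs $(\eta,I_0)$ such that $\eta$ is holomorphic and bounded by $C$ on $\M_\rho(I_0)$, and $\eta(\cdot,I_0)=\Id$. For such a pair, let $\bar A$ be the average of the translates of $A=\partial_I\eta(\cdot,I_0)$ over the closure of $\ZZ I_0$ in $\TT^d$. It is bounded on $\TT^d_\rho$ in terms of $\rho$ and $C$, and its Fourier spectrum consists of resonances of $I_0$.

\begin{lemma}\label{connection}
{\rm(a)} If $q\to\infty$ and $qI_0-p\to0$, then $\eta_{p,q}\to\eta_{\bar A}$, uniformly for $|\Im\th|,|\Im J|\le\rho/3$ and bounded $J$. In particular, $\bar A$ is transparent and $A^{p/q}\to\bar A$.

{\rm(b)} Let $(\eta_j,I_j)\in\mathcal C(\rho,C)$, and suppose that $\bar A_j$ converges, locally uniformly on $\TT^d_\rho$, to a flat connection. Then $I_j$ is regular for $\eta_j$ when $j$ is large. In particular, $I_0$ is regular if $\bar A$ is flat.
\end{lemma}

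\begin{proof}
(a) The $j$th factor of $\eta_{p,q}(\th,J)$ is
$$\Id+q^{-1}\big(J\cdot A(\th+jI_0+jJ/q)+o(1)\big).$$
The averages of $M$ consecutive translates of $A$ by $I_0$ tend to $\bar A$ uniformly on smaller strips, and $\bar A$ is invariant under this translation. Group the factors into blocks of length $M$. Letting $q\to\infty$ and then $M\to\infty$, we obtain Euler's scheme for $\eta_{\bar A}$. Finally, $\eta_{p,q}(\cdot,J)=\Id$ for integer $J$, and $\partial_J\eta_{p,q}(\cdot,0)=A^{p/q}$.

(b) The limit is flat and transparent; let $\psi$ trivialize it. Take $j$ large, and then $q$ large with $qI_j-p$ small. By (a), the conjugate of $(\eta_j)_{p,q}$ by $\psi$ satisfies the hypothesis of Proposition~\ref{local} on $\M_{\rho/3}(0)$. So all real $J$ in a fixed ball about $0$ are regular for it, and $qI_j-p$ is among them. Apply Lemma~\ref{rescale}.
\end{proof}

\section{One frequency and simple resonances}\label{sec:one}

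\subsection{The base of the induction}

Let $d=1$. Put $g_j(I)=\eta^{(j)}(0,I)$, let $T$ be the shift $(Tg)_j=g_{j+1}$, and write $[M]!=\prod_{l=1}^M2\sin\pi lI$. The next lemma is modeled on the integrality of Gaussian binomial coefficients.

\begin{lemma}\label{divisible}
Let $k$ run over $M$ consecutive integers. Then every term of the sequence $\frac1{[M]!}\prod_k(T-\e(kI))\,g$ is holomorphic near $U$.
\end{lemma}

\begin{proof}
At a reduced fraction $r=p/q$, the function $[M]!$ vanishes to order $\lfloor M/q\rfloor$. Any $q$ consecutive factors multiply to $T^q-1+(I-r)R(T,I)$, where $R$ is a polynomial in $T$ with entire coefficients. By Lemma~\ref{poly}, $(T^q-1)^\mu g$ vanishes to order $\mu$ at $r$. So the numerator vanishes to order at least $\lfloor M/q\rfloor$.
\end{proof}

\begin{proposition}\label{onefreq}
If $d=1$, every frequency is regular.
\end{proposition}

\begin{proof}
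Every connection on the circle is flat. If $I_0=p/q$, apply Lemma~\ref{connection} to $(\eta_{p,q},0)$, and then Lemma~\ref{rescale}. If $I_0$ is irrational, Lemma~\ref{connection} shows that it is enough to solve \eqref{cob} analytically on the circle $I=I_0$. Let $\eta^{\pm1}$ be bounded and holomorphic on $\M_{2h}(I_0)$, and put $\eps=h/4$.

\emph{Growth.} The Lyapunov exponents of analytic one-frequency matrix cocycles are jointly continuous in the frequency and the cocycle at irrational frequencies \cite[Theorem 1.5]{AJS}. At rational frequencies they vanish by POC. Hence all exponents of $\eta(\cdot+iy,I_0)$ vanish for $|y|\le h$. Over a uniquely ergodic base, the top exponent bounds the growth rate of a continuous cocycle uniformly \cite{Fur}. By compactness in $y$, there is $M$ such that $\|\eta^{(\pm M)}\|<e^{\eps M}$ for $|\Im\th|\le h$ and $I=I_0$, and hence for all nearby complex $I$. Therefore, for a small interval $(a,b)\ni I_0$ and large $N$,
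\begin{equation}\label{gj}
\|g_j(I)\|\le Ce^{\eps N}\qquad(|j|\le N,\ a\le\Re I\le b,\ |\Im I|\le h/N).
\end{equation}
We take $a$ and $b$ to be quadratic irrationals.

\emph{Interpolation.} Let $\phi_N(s)$ be the trigonometric polynomial of degree $N$ with $\phi_N(jI_0)=g_j(I_0)$ for $|j|\le N$. By Lagrange's formula, its coefficients at $\e(\pm Ns)$ are the values at $I_0$ of
$$
c_N^\pm(I)=\sum_{|j|\le N}\frac{(-1)^j\,\e(\pm jI/2)\,g_j(I)}{[N+j]!\,[N-j]!}.
$$
The $q$-binomial theorem reads
$$
\prod_{k\in\ZZ+\frac12,\ |k|<N}(X-\e(kI))=\sum_{|j|\le N}\frac{(-1)^{N-j}\,[2N]!}{[N+j]!\,[N-j]!}\,X^{N+j}.
$$
Substitute $X=\e(\pm I/2)T$. Lemma~\ref{divisible} then shows that $c_N^\pm$ is holomorphic on the rectangle in \eqref{gj}.

On a horizontal side of the rectangle, let $u=\e(\pm I)$, with the sign chosen so that $|u|=e^{-2\pi h/N}$. Then $|2\sin\pi lI|=e^{\pi lh/N}|1-u^l|$. For any $k_0$,
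$$
-\log\prod_{l=1}^M|1-u^l|\le\sum_{k\ge1}\frac{2|u|^k}{k|1-u^k|}
\le\sum_{k\le k_0}\frac2{|1-u^k|}+\frac N{\pi hk_0}.
$$
Choose $k_0$ large, and then shrink $[a,b]$ so that it contains no fraction with denominator at most $k_0$. For large $N$ we get $|[M]!|\ge\exp(\pi hM^2/2N-\eps N)$. Hence $\|c_N^\pm\|\le CNe^{(3\eps-\pi h)N}$ on the horizontal sides.

On the vertical sides we have $|\sin\pi lI|\ge c/l$, so $\|c_N^\pm\|\le e^{CN\log N}$. The maximum principle, applied to $c_N^\pm\exp(-N^{3/2}(I-I_0)^2)$, gives $\|c_N^\pm(I_0)\|\le e^{-2hN}$ for large $N$.

\emph{Convergence.} The difference $\phi_N-\phi_{N-1}$ vanishes at $2N-1$ nodes. So it equals
$$
\big(u_+\e(s/2)+u_-\e(-s/2)\big)\prod_{|l|<N}2\sin\pi(s-lI_0),\qquad\|u_\pm\|=\|c_N^\pm(I_0)\| .
$$
By unique ergodicity, the product is at most $e^{2\pi N|\Im s|+o(N)}$. Thus $\phi_N$ converges for $|\Im s|<h/4$. The limit solves \eqref{cob} on a dense orbit, and hence on the circle. It equals $\Id$ at $0$, so by minimality it is invertible on the whole circle.
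\end{proof}

\subsection{A criterion for regularity}

\begin{lemma}\label{onevariable}
A transparent connection on $\TT^d$ whose Fourier spectrum lies on a line through $0$ is flat.
\end{lemma}

\begin{proof}
We first show that if $(0,B(\th_1))$ is transparent on $\TT^2$, then $B$ is constant. The transport from $(t,0)$ along $(\tau,1)$ is a one-frequency cocycle in $(t,\tau)$ satisfying POC. By Proposition~\ref{onefreq}, it has an analytic solution $\phi(t,\tau)$ near $\tau=0$.

Let $\zeta=1/\tau$, and let $Y$ be a fundamental solution of $Y'=\zeta BY$. Then $Z=\phi^{-1}Y$ has period $\tau$ in $t$. So
$$
E:=\tau Z'Z^{-1}=\phi^{-1}B\phi-\tau\phi^{-1}\phi'
$$
has periods $1$ and $\tau$. It is therefore independent of $t$, and $e^{E}=\Id$. Consequently, for some $N$,
$$
B-\tau\phi'\phi^{-1}=\phi E\phi^{-1}=2\pi i\sum_{|j|\le N}j\,P_j(t,\tau),
$$
with spectral projections $P_j$ that are holomorphic near $\tau=0$. The monodromy $M(\zeta)=Y(t+1)Y(t)^{-1}$ equals $\sum\e(j\zeta)P_j$. Hence
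$$
P_j(t,1/\zeta)=\prod_{|l|\le N,\ l\ne j}\frac{M(\zeta)-\e(l\zeta)}{\e(j\zeta)-\e(l\zeta)} .
$$

The function $M$ is entire, and $M(p/q)^q=\Id$ by transparency. Apply Lemma~\ref{divisible} to the $\th$-independent cocycle $M$, once for $l<j$ and once for $l>j$. It shows that the right side is entire. The left side is bounded near $\zeta=\infty$, so both are constant. Thus $B-\tau\phi'\phi^{-1}$ does not depend on $\tau$. This forces $\phi'=0$, and then $B=\phi E\phi^{-1}$ is constant.

In general, we may assume that $A$ depends only on $\th_1$. The solution of $\psi'=A_1\psi$ is periodic, so a gauge transformation makes $A_1=0$. By the case above, the other $A_i$ are then constant. The same argument on the torus $(\th_i,\th_j)$ shows that $e^{-tA_i}A_je^{tA_i}$ is constant. Hence $[A_i,A_j]=0$.
\end{proof}

\begin{proposition}\label{criterion}
Given $\rho$ and $C$, there is $K$ with the following property. Let $\eta$ be holomorphic and bounded by $C$ on $\M_\rho(I_0)$. Suppose that \eqref{cob} has a solution $\psi$ on the single torus $I=I_0$, with $\psi^{\pm1}$ holomorphic and bounded by $C$ on $\TT^d_\rho$. If $I_0\notin S_K$, then $I_0$ is regular.
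\end{proposition}

\begin{proof}
After conjugation by $\psi$, the pair $(\eta,I_0)$ lies in $\mathcal C(\rho/2,C^3)$. Suppose that there is a counterexample for each $K=1,2,\dots$. A subsequence of the corresponding connections $\bar A$ converges to a transparent connection.

If the limit had two independent Fourier modes, they would be resonances of $I_0$ for arbitrarily large $K$, contrary to $I_0\notin S_K$. So the limit is flat by Lemma~\ref{onevariable}. This contradicts Lemma~\ref{connection}(b).
\end{proof}

\section{Continuation through non-real frequencies}\label{sec:cont}

Fix $I_0\in U$ and put
$$
\D_N(\dt)=\{(\th,I):\ |\Im\th|\le\dt,\ |\Re I-I_0|\le\dt,\ N|\Im I|\le\dt\}.
$$
This section proves the key estimate.

\begin{proposition}\label{growth}
Let $d\ge2$, and suppose that all frequencies of rank one are regular. Then there is $\dt>0$ such that, for every $\ga>0$ and $N\ge1$,
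\begin{equation}\label{subpower}
\log\|\eta^{(N)}\|\le C_\ga N^\ga\quad\text{on }\D_N(\dt).
\end{equation}
\end{proposition}

We may assume that $I_0\in[0,1)^d$. Fix $\rho$ such that $\eta^{\pm1}$ are bounded and holomorphic on $\M_{8\rho}(I_0)$, whose real points lie in $\M$. Let $B=B(I_0,\rho)$.

Let $\phi$ be the normalized solution. Denote by $\OC$ the union of the balls $B(x,\dt)\subset B$, $x\in\Omega$, for which $\phi^{\pm1}$ extend to bounded holomorphic functions on $\M_{2\dt}(x)$. These extensions agree on overlaps. They satisfy \eqref{cob} whenever $\th$ and $\th+I$ both lie in $\TT^d_{2\dt}$.

\subsection{Asymptotic fractions}

We need a language for rapid meromorphic approximation. Let $P=(P_L)$, where $L$ runs over the large integers, be a sequence of holomorphic matrix functions on a domain $X\subset\CC^\nu$. We call $P$
\begin{itemize}
\item \emph{moderate} if, on each compact set, $\|P_L\|\le\exp(L^{1-\ka})$ for some $\ka>0$ and all large $L$;
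\item \emph{negligible} if, on each compact set, $\|P_L\|\le e^{-cL}$ for some $c>0$ and all large $L$.
\end{itemize}
A \emph{denominator} is a sequence $Q$ of scalar polynomials such that, for some $\ka>0$ and all large $L$,
$$
\deg Q_L+\Big|\log\max_{|x|\le1}|Q_L(x)|\Big|\le L^{1-\ka}.
$$

The two-constants theorem gives the first basic fact.
\begin{itemize}
\item[(F1)] A moderate sequence that is $O(e^{-cL})$ on a nonempty open piece of a translate of $\RR^\nu$ in $X$ is negligible.
\end{itemize}
For a measurable subset $E$ of a ball $B'$, the Remez inequality of \cite{BG} states that $\sup_{B'}|Q_L|\le(C\vol B'/\vol E)^{\deg Q_L}\sup_E|Q_L|$. It shows that denominators are closed under products and affine changes of variables. It also gives the next fact.
\begin{itemize}
\item[(F2)] For every $\eps>0$ and all large $L$, the part of a given ball where $|Q_L|\le e^{-\eps L}$ has volume at most $\exp(-L^{\ka/2})$.
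\end{itemize}
By (F2) and the sub-mean inequality for $\log\|P_L\|$, a moderate $P$ is negligible whenever $QP$ is. We may therefore define \emph{fractions} $P/Q$, with $P$ moderate, by declaring that $P/Q=P'/Q'$ when $Q'P-QP'$ is negligible. Fractions can be added and multiplied. A holomorphic function $F$ is identified with $F/1$.

We use the variables $(\th,I)\in\CC^{2d}$, without periodicity. Let $\Theta=[-4,4]^d$. A fraction \emph{near} a set $Y\subset\CC^d$ is a fraction on a neighborhood of $\Theta\times Y$. A \emph{section} over $Y$ assigns to each $I\in Y$ the germ of a fraction near $I$, in such a way that locally all the germs come from one fraction.
\begin{itemize}
\item[(F3)] Two sections over a connected set that agree at one point are equal.
\item[(F4)] Suppose that, in some holomorphic coordinates, $Y$ is a product of connected compact subsets of $\CC$. Then a section over a neighborhood of $Y$ is given near $Y$ by a single fraction.
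\end{itemize}
Fact (F3) follows from (F1). For (F4), cover $Y$ by finitely many balls, and bring the fractions to the form $P_\alpha/Q$. The differences $P_\alpha-P_\beta$ are negligible. With a partition of unity, $\bar\partial\sum\chi_\alpha P_\alpha$ is $O(e^{-cL})$ on a product neighborhood of $\Theta\times Y$. H\"ormander's estimate corrects this sum to a holomorphic $P$ for which all $P-P_\alpha$ are negligible.

\subsection{The equation on a rational line}

\begin{lemma}\label{lines}
Let $v\in\QQ^d\setminus\{0\}$, let $D\Subset\{\Im z>0\}$ be a domain, and let $z_0\in D$. Let $W\subset\RR^d$ be compact, with $W+\overline Dv\subset B$ and $W+z_0v\subset\OC$.

Then for all $m\ge2$, $w\in W\cap m^{-1}\ZZ^d$, $\th\in\RR^d$ and $s\in\RR$, there are holomorphic functions $g$ (matrix-valued) and $h$ (scalar) on $D$ such that
$$
\|g\|,\ |h|\le e^{Cm\log m},\qquad h(z_0)=1,
$$
and
$$
g(z)=h(z)\,\phi(\th+sv,I)\,\phi(\th,I)^{-1}\quad\text{whenever } I=w+zv\in\OC .
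$$
The constant $C$ does not depend on $m,w,\th,s$.
\end{lemma}

\begin{proof}
After rescaling $z$ and $s$, we may assume that $v\in\ZZ^d$. Put $\sigma=\rho/|v|$, so that $c\le\Im z<\sigma$ on $D$. Let $\cH_t$ be the Hilbert space of tuples $(\psi_j)_{j\in\ZZ/m}$ of $1$-periodic matrix functions, with squared norm $\sum_{j,k}\|\hat\psi_j(k)\|^2e^{4\pi t|k|}$. Put
$$
(\sS\psi)_j(s)=\psi_{j+1}(s+z),\quad a_j(s)=\eta(\th+jw+sv,w+zv),\quad b_j(s)=a_{j-1}(s-z)^{-1}.
$$
If $I=w+zv\in\OC$, the tuple $\Psi_j(s)=\phi(\th+jw+sv,I)\phi(\th,I)^{-1}$ satisfies
\begin{equation}\label{leaf}
\sS\Psi=a\Psi,\qquad\sS^{-1}\Psi=b\Psi,\qquad\Psi_0(0)=\Id .
\end{equation}
It is defined at first on a strip wider than $\Im z$, and \eqref{leaf} extends it to $|\Im s|<3\sigma$. For $z=z_0$, the functions $\Psi_j^{\pm1}$ are bounded there by a constant.

\emph{Reduction to finite dimension.} Let $\Pi_-,\Pi_0,\Pi_+$ be the projections on the modes $k<-k_0$, $|k|\le k_0$ and $k>k_0$. On the $k$th mode, $\sS$ acts as $\e(kz)$ times a cyclic shift. So we can fix $k_0$, independently of $m$, such that
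$$
\cK(z)=\Pi_-\sS^{-1}a+\Pi_+\sS\,b
$$
has norm at most $1/2$ on $\cH_{2\sigma}$ for all $z\in D$. For $\xi\in\Pi_0\cH_{2\sigma}$, put $\psi=(1-\cK(z))^{-1}\xi$, so that $\Pi_0\psi=\xi$. Define
$$
\cL(z)\xi=(\sS\psi-a\psi,\ \psi_0(0))\in\cH_\sigma\oplus\CC^{n\times n}.
$$
This is a uniformly bounded holomorphic family of operators on a space of dimension at most $Cm$. By \eqref{leaf}, whenever $I\in\OC$,
\begin{equation}\label{reduced}
\Psi=(1-\cK(z))^{-1}\Pi_0\Psi,\qquad\cL(z)\Pi_0\Psi=(0,\Id).
\end{equation}

\emph{A lower bound at $z_0$.} For $z=z_0$, write $\psi=\Psi\chi$ and $r=\sS\chi-\chi$. Then $\sS\psi-a\psi=(\sS\Psi)\,r$ and $\psi_0(0)=\chi_0(0)$.

For $k\ne0$ we have $\big||\e(kz_0)|-1\big|\ge c$. So the nonzero modes of $\chi$ have norm at most $C\|r\|$ in $\cH_\sigma$. It follows that $\|\hat\chi_0(0)\|\le\|\chi_0(0)\|+C\|r\|$. The other zero modes are determined by $\hat\chi_{j+1}(0)-\hat\chi_j(0)=\hat r_j(0)$. Altogether,
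$$
\|\xi\|\le C\|\chi\|_{\cH_\sigma}\le Cm\,\|\cL(z_0)\xi\| .
$$

\emph{Conclusion.} Thus $\cL(z_0)$ has a left inverse $R$ of norm at most $Cm$. Put $h=\det(R\cL(z))$, and let $g$ be the value at $s$ of the component $j=0$ of
$$
(1-\cK(z))^{-1}\operatorname{adj}(R\cL(z))\,R\,(0,\Id).
$$
Both are bounded by $(Cm)^{Cm}$. The required identity follows from \eqref{reduced} by Cramer's rule.
\end{proof}

\subsection{Interpolation from points with small denominators}

The point of the next lemma is that the denominators are much smaller than the resolution $L$.

\begin{lemma}\label{grid}
Let $W\subset\RR^\nu$ be a closed box and let $0<\ka<1$. For large $L$, there is a set $G_L\subset W$ of at most $L^{(1+\ka)\nu}$ rational points, each with common denominator at most $L^{(1+\ka)(1-2^{-\nu})}$, which has the following property. Fix $C$ and a complex neighborhood of $W$. If $L$ is large and $F$ is holomorphic and bounded by $e^{CL}$ on this neighborhood, then
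$$
\max_W\|F\|\le\exp(L^{1-\ka/9})\max_{G_L}\|F\|+e^{-L}.
$$
\end{lemma}

\begin{proof}
Put $H=L^{1+\ka/2}$. We choose the coordinates one at a time. Suppose that those already chosen have common denominator $m\le H$; initially $m=1$. Let $R=\lfloor\sqrt{H/m}\rfloor$. The next coordinate may be any point $a/(mb)$ of the corresponding side of $W$, with $1\le b\le R$. There are at most $CH$ choices, and the new denominator is at most $\sqrt{mH}$. This gives the bounds on $G_L$.

By Dirichlet's theorem, every point of the side lies within $1/(mbR)$ of some $a/(mb)$ with $b\le R$. Let $\eps=L^{-\ka/4}$. The points for which $b\le\eps R$ have measure at most $C\eps$. So, outside a set of measure $C\eps$, every point lies within $4/(\eps H)$ of an allowed value.

Let $p$ be a polynomial of degree at most $J=\lceil L\log L\rceil$, with $|p|\le1$ at the allowed values. The subset of the side where $|p|>1$ consists of at most $J+1$ intervals, none of which contains an allowed value. Its measure is therefore at most
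$$
\sigma=C\eps+CJ/(\eps H)\le CL^{-\ka/4}\log L .
$$
The Remez inequality gives $|p|\le\exp(CJ\sqrt\sigma)$ on the whole side.

Apply this to each coordinate, from the last to the first. We obtain the estimate, without the term $e^{-L}$, for polynomials of degree at most $J$ in each variable. Finally, $F$ is within $e^{CL-cJ}\le e^{-2L}$ of such a polynomial on $W$.
\end{proof}

\subsection{Continuation along an arbitrary line}

For an oriented real line $\ell=x+\RR v$, put
$$\ell^+=\{x+zv:\ \Im z>0\}\cap B.$$
This set is convex. Each non-real $I\in B$ lies in exactly one such set, namely the one with $\ell=\Re I+\RR\Im I$.

\begin{lemma}\label{continuation}
Let $Y\subset\ell^+$ be compact and convex, and let $I',I''\in Y\cap\OC$. Then there is a fraction near $Y$ whose germs at $I'$ and $I''$ are those of $\phi$.
\end{lemma}

\begin{proof}
\emph{Setting.} After permuting coordinates, write $\ell=x+\RR v$ with $x_1=0$ and $v_1=\pm1$. Let $z_0,z_1$ correspond to $I',I''$. Choose a simply connected domain $D$ with $Y\subset x+Dv$ and $x+\overline Dv\subset\ell^+$. Choose a conformal map $\zeta$ of $D$ onto a disc $|\zeta|<R$, with $R>1$, such that $\zeta(z_0)=0$ and $|\zeta|<\la<1$ on $Y$.

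Let $\Delta_0,\Delta_1\subset\{|\zeta|<\la\}$ be closed discs of a small radius $r$ about $0$ and $\zeta(z_1)$. Let $w$ vary in $\{0\}\times\CC^{d-1}$. If $r$ and $\dt$ are small, then for $|w-x|\le\dt$ and $|v'-v|\le\dt$, the point $w+zv'$ lies in $B$ for $z\in\overline D$, and in $\OC$ for $\zeta\in\Delta_0\cup\Delta_1$. Let $W\subset\{|w-x|<\dt\}$ be a real cube centered at $x$.

Take a basis $v^1,\dots,v^d$ of rational vectors close to $v$, all with first coordinate $v_1$. How close they must be is specified at the end. Write $\th=\sum s_iv^i$ and $\th^i=\sum_{l\le i}s_lv^l$. Then
\begin{equation}\label{factor}
\phi=F_d\cdots F_1,\qquad F_i(\th,I)=\phi(\th^{i-1}+s_iv^i,I)\,\phi(\th^{i-1},I)^{-1}.
\end{equation}
Fix $i$, write $F=F_i$, and use the coordinates $(z,w)$ given by $I=w+zv^i$.

\emph{The denominator.} Apply Lemma~\ref{grid} to the box $W\times[-5,5]^d$ in the variables $(w,\th)$, so that $\nu=2d-1$. Over each grid point, Lemma~\ref{lines} writes $F$ as $g/h$. By Jensen's formula, $h$ has at most $Cm\log m$ zeros in $|\zeta|\le R'=(1+R)/2$.

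We ask that a polynomial $Q_L(z,w,\th)$, restricted to each of these lines, vanish at these zeros with their multiplicities. The number of linear conditions is at most
$$
L^{(1+2\ka)(\nu+1-2^{-\nu})}.
$$
The polynomials of degree at most $L^{1-\ka}$ form a space of dimension at least $cL^{(1-\ka)(\nu+1)}$. Fix $\ka$ so small that the second number is larger, and that $m\log m\le L^{1-\ka}$ on the grid. Then a nonzero $Q_L$ exists. After normalization we obtain a denominator $Q$.

On each grid line, $Q_Lg/h$ is holomorphic for $|\zeta|\le R'$. Since $h(z_0)=1$, the mean of $\log^-|h|$ over $|\zeta|=R'$ is at most $Cm\log m$. By the Poisson formula,
\begin{equation}\label{onlines}
\log\|Q_Lg/h\|\le CL^{1-\ka}\quad\text{for }|\zeta|\le1 .
\end{equation}

\emph{The numerator.} Below, $M_L$ denotes moderate sequences of numbers, independent of $j$. On $\Delta_0$, expand $Q_LF=\sum_jc_j(w,\th)\zeta^j$. Cauchy's estimate gives $\|c_j\|\le M_Lr^{-j}$ for $|w-x|<\dt$ and $\th$ in a complex neighborhood of $[-5,5]^d$. On the grid, \eqref{onlines} gives $\|c_j\|\le M_L$. By Lemma~\ref{grid}, for $j\le L$ we have $\|c_j\|\le M_L$ on the whole real box.

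Apply the two-constants theorem in $w$, with $\th$ real. It gives $\|c_j\|\le M_L\la^{-j/4}$ for $|w-x|<\dt'$. Here $\dt'$ depends only on $r,\la,\dt$ and $W$, and \emph{not on the basis}. A second application, in $\th$, gives $\|c_j\|\le M_L\la^{-j/2}$ for these $w$ and for $\th$ in a complex neighborhood $\Theta'$ of $\Theta$. Hence $P_L=\sum_{j\le L}c_j\zeta^j$ is moderate on
\begin{equation}\label{domain}
\{|\zeta|<\la\}\times\{|w-x|<\dt'\}\times\Theta' .
\end{equation}

Let $\zeta\in\Delta_0\cup\Delta_1$. By \eqref{onlines}, we have $\|P_L-Q_LF\|\le M_L\la^L$ on the grid. By Lemma~\ref{grid}, this difference is $O(e^{-cL})$ on the real box. By (F1), $P/Q=F$ on the parts of \eqref{domain} that lie over the interiors of $\Delta_0$ and $\Delta_1$.

\emph{Choice of the basis.} The point $x+zv$ has coordinates $z$ and $w=x+z(v-v^i)$. Since $\dt'$ does not depend on the basis, we can take all the $v^i$ so close to $v$ that each of the $d$ domains \eqref{domain} contains $\Theta\times Y$. Multiply the $d$ fractions as in \eqref{factor}.
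\end{proof}

Let $\cW$ be the union of those sets $\ell^+$ that meet $\OC$. It is open. For $I\in\ell^+\subset\cW$, choose $I'\in\ell^+\cap\OC$, and let $\Phi_I$ be the germ at $I$ of the fraction that Lemma~\ref{continuation} provides near the segment $[I',I]$.

By (F3), and by the lemma applied to a triangle $II'I''$, this germ does not depend on the choices. A fraction near $[I',I]$ also serves for nearby segments. So $\Phi$ is a section over $\cW$, and $\Phi=\phi$ on $\cW\cap\OC$.

\subsection{Crossing the real space}

\begin{lemma}\label{plane}
There is a real $2$-plane $\Sigma\ni I_0$ in which every line through $I_0$ contains points of rank one arbitrarily close to $I_0$.
\end{lemma}

\begin{proof}
Let $V,V'$ range over the rational affine subspaces of codimension two. If $I_0\notin V$, let $H_V$ be the hyperplane spanned by $V$ and $I_0$. Consider the subspaces $V$ that contain $I_0$, and the intersections $H_V\cap H_{V'}$ with $H_V\ne H_{V'}$. These are countably many subspaces of codimension two. Choose $\Sigma$ meeting each of them only at $I_0$.

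A line $\ell\subset\Sigma$ through $I_0$ meets each $V$ at most once. If $\ell$ lies in a rational hyperplane, then all but countably many of its points have rank one.

Otherwise, resonant points are dense in $\ell$. Suppose that two of them, both different from $I_0$, have rank at least two. They lie in distinct $V,V'$, and $\ell\subset H_V\cap H_{V'}$. So $H_V=H_{V'}$. This hyperplane is spanned by $V\cup V'$, and is therefore rational. That is a contradiction.
\end{proof}

\begin{lemma}\label{hartogs}
There is a fraction near $I_0$ that coincides with $\phi$ at points of $\OC$ arbitrarily close to $I_0$.
\end{lemma}

\begin{proof}
Every line in $\Sigma$ through $I_0$ meets the open set $\Omega\cap B$. By compactness, so does every line in $\Sigma$ that passes close enough to $I_0$. Hence, near $I_0$, the non-real points of the complexification of $\Sigma$ lie in $\cW$.

Take a real basis $u_1,\dots,u_d$ with $u_1,u_2$ parallel to $\Sigma$. Introduce holomorphic coordinates by
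$$
I=I_0+\zeta u_1+(\tau+i\zeta^2)u_2+\sum_{j\ge3}t_ju_j .
$$
For small $r$, let $\Delta=\{|\zeta|\le r,\ |\tau|\le r^2/2,\ t=0\}$. Its real points are given by $\Im\zeta=0$ and $\Im\tau=-\zeta^2$. So the sets
$$
Y_1=\Delta\cap\{|\zeta|=r\},\qquad Y_2=\Delta\cap\{\tau=ir^2/4\}
$$
contain no real points, and they lie in $\cW$.

By (F4), $\Phi$ is given near $Y_1$ and $Y_2$ by fractions $P_1/Q$ and $P_2/Q$. Let $P$ be the Cauchy integral of $P_1$ in $\zeta$, over a circle of radius slightly larger than $r$. Then $P$ is moderate near $\Delta$. Since $P_1-P_2$ is negligible near $Y_1\cap Y_2$, the difference $P-P_2$ is negligible near $Y_2$.

The set $\Delta\setminus\RR^d$ is connected. By (F3), $P/Q=\Phi$ on all of it. This set contains points of $\OC$ arbitrarily close to $I_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
Let $P/Q$ be the fraction of Lemma~\ref{hartogs}. The same construction for $\eta^{-T}$ gives, after transposition, a fraction $P'/Q'$ that coincides with $\phi^{-1}$ at the same points.

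Let $X$ be the product of the $\eps$-neighborhoods of $[0,1]^d$ and of $I_0$, with $\eps$ small. For $p\in\{-1,0,1,2\}^d$, the identities
$$
\frac{P'}{Q'}\cdot\frac PQ=\Id,\qquad\frac PQ(\th+I-p,I)=\eta(\th,I)\,\frac PQ(\th,I)
$$
hold on an open subset of $X$, because they hold for $\phi$. By (F1) they hold on $X$.

Define $\phi_L(\th,I)$ by evaluating $P_L/Q_L$ at the representative of $\th$ with $\Re\th\in[0,1)^d$. By these identities and (F2), there are $c>0$ and sets $E_L$ of volume at most $\exp(-L^c)$ such that, on $\M_{\eps/4}(I_0)\setminus E_L$,
$$
\|\phi_L^{\pm1}\|,\ \|(\phi_L\circ f)^{\pm1}\|\le e^L,\qquad\|(\phi_L\circ f)^{-1}\eta\,\phi_L-\Id\|\le e^{-cL}.
$$

Let $\dt=\eps/20$ and $L=\lfloor N^\ga\rfloor$, with $N$ large. The first $N$ iterates of a point of $\D_N(2\dt)$ stay in $\M_{\eps/4}(I_0)$. If they avoid $E_L$, then $\|\eta^{(N)}\|\le2e^{2L}$ at that point. Since $f$ preserves volume in the complex domain, the remaining points have volume at most $N\exp(-L^c)$. At those points, $\log\|\eta^{(N)}\|\le CN$.

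Each point of $\D_N(\dt)$ is the center of a polydisc in $\D_N(2\dt)$ of volume $cN^{-2d}$. By plurisubharmonicity, at such a point
$$
\log\|\eta^{(N)}\|\le2L+1+CN^{2d+2}\exp(-L^c)\le C_\ga N^\ga.\qedhere
$$
\end{proof}

\section{Boundedness of the iterates}\label{sec:bounded}

We now express $\eta^{(N)}$, by extrapolation, through iterates of at most half the length. The arithmetic input is a pigeonhole argument over scales, similar to the factorization of sequences in \cite{GT}.

\begin{lemma}\label{arith}
There is $\ga>0$ such that, for all large $N$ and all $x\in\RR^d$, one can find positive integers $t,q$ and $p\in\ZZ^d$ with
$$
N^\ga\le t\le N^{1/60},\qquad\tfrac12\le qt^{30}/N\le2,\qquad|x-p/q|\le t/N .
$$
\end{lemma}

\begin{proof}
Consider the lattice $\Gamma=\{(q/N,\,qx-p):\ q\in\ZZ,\ p\in\ZZ^d\}$, with the supremum norm. Let $V(G)$ be the span of its vectors of norm at most $1/G$. Put $b=30(d+1)+1$ and $G_i=\lceil N^\ga\rceil^{b^i}$. The spaces $V(G_i)$ decrease, so $V(G)=V(G^b)$ for some $G=G_i$ with $i\le d+1$. Then every point of $V(G)$ lies within $(d+1)G^{-b}$ of $\Gamma$. Put $t=G^{d+1}$. If $\ga$ is small, then $t\le N^{1/60}$.

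Dirichlet's theorem, applied to $\lfloor N/t\rfloor x$, gives $(\tau,\xi)\in\Gamma$ with $1/(2t)\le\tau\le1/G$ and $|\xi|_\infty\le1/G\le2G^d\tau$. This vector lies in $V(G)$. Its real multiple with first coordinate $t^{-30}$ is therefore within $(d+1)t^{-30}/G$ of a lattice vector $(q/N,\,qx-p)$. This lattice vector has the required properties.
\end{proof}

\begin{proposition}\label{bounded}
Let $\dt\le1$. If \eqref{subpower} holds on $\D_N(3\dt)$ for every exponent, then $\|\eta^{(N)}\|$ is bounded on $\D_N(\dt)$, uniformly in $N$.
\end{proposition}

\begin{proof}
Take $\ga$ from Lemma~\ref{arith}, and put $s_N=\dt+N^{-\ga}/(2^\ga-1)$. Then $s_N+N^{-\ga}\le s_M$ whenever $M\le N/2$. For large $N$ we have $s_N\le2\dt$, and we define
$$
\mu_N=1+\sup\{\|\eta^{(N)}(\th,I)\|:\ |\Im\th|\le\dt,\ |\Re I-I_0|\le s_N,\ N|\Im I|\le s_N\}.
$$
It suffices to prove that, for large $N$,
\begin{equation}\label{recursion}
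\mu_N\le(1+3N^{-\ga})\max_{\sqrt N\le M\le N/2}\mu_M .
\end{equation}
Indeed, $N$ is at least halved at each use of \eqref{recursion}, so the product of the factors stays bounded.

Fix $(\th,I)$ as in the definition of $\mu_N$. Apply Lemma~\ref{arith} to $x=\Re I$, and put $r=p/q$. Write $N=qt^2\nu_*+N_0$ with $0\le N_0<qt^2$, so that $\nu_*\ge t^{28}/3$. Put $X=qt^2\nu_*(I-r)$. Then $|X|\le2t$ and $|\Im X|\le s_N$. For integers $\nu\in[\sqrt{\nu_*},\nu_*]$, define
$$
I_\nu=r+\frac X{qt^2\nu},\qquad N_\nu=qt^2\nu+N_0,\qquad E_\nu=\eta^{(N_\nu)}(\th,I_\nu).
$$
Thus $E_{\nu_*}=\eta^{(N)}(\th,I)$. The matrix $E_\nu$ is the ordered product of the $t^2+1$ factors
$$
\eta^{(q\nu)}(\th+jX/t^2,I_\nu)\quad(0\le j<t^2),\qquad\eta^{(N_0)}(\th+X,I_\nu),
$$
whose base points do not depend on $\nu$.

In each factor, replace $I_\nu$ by $r+\zeta(I_\nu-r)$. For $|\zeta|\le3$, the argument stays in the domain where \eqref{subpower} applies. Using the exponent $\ga/2$, we see that the factor is bounded by $e^t$. So its Taylor polynomial in $\zeta$ of degree $t^4$ approximates it at $\zeta=1$ to within $e^t3^{-t^4}$. By Lemma~\ref{poly}, this approximation is a polynomial in $1/\nu$ of degree at most $t^4$. Multiplying the factors, we obtain a matrix polynomial $\cP$ of degree at most $2t^6$ such that
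$$
\|E_\nu-\cP(1/\nu)\|\le(t^2+1)(2e^t)^{t^2+1}3^{-t^4}\le1/t .
$$

Call $1/\nu$ a node if $\sqrt{\nu_*}\le\nu\le\nu_*/3$. Every point of $[0,\nu_*^{-1/2}]$ lies within $4/\nu_*$ of a node. Since $8(2t^6)^2\nu_*^{-1/2}\le1/t$, Markov's inequality on this interval gives
$$
\|\cP(1/\nu_*)\|\le(1-1/t)^{-1}\max_{\text{nodes}}\|\cP\| .
$$
At a node we have $\sqrt N\le N_\nu\le N/2$, $|\Re I_\nu-\Re I|\le1/t$ and $N_\nu|\Im I_\nu|\le s_N+1/t$. Hence $1+\|E_\nu\|\le\mu_{N_\nu}$, and \eqref{recursion} follows.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{main}}

Any solution of \eqref{cob} implies POC. We prove $(A)\Rightarrow(B)$ by induction on $d$. The case $d=1$ is Proposition~\ref{onefreq}. Let $d\ge2$.

\subsubsection{Frequencies of rank one are regular}

Let $I_0$ have rank one. Using $GL(d,\ZZ)$ and Lemma~\ref{rescale}, we may assume that $I_0=(I_0',0)$, where $I_0'\in\RR^{d-1}$ has rank zero. For $a$ in a complex strip around $\TT$, consider the cocycle
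$$
\eta_a(\th',I')=\eta\big((\th',a),(I',0)\big).
$$
It has $d-1$ frequencies and satisfies POC. By the inductive hypothesis, $I_0'$ is regular for it.

For real $a$, conjugate the nearby cocycles $\eta_{a'}$ by a solution for $\eta_a$, and apply Proposition~\ref{local}. By compactness of $\TT$, the normalized solutions $\psi(\th',a)$ at $I'=I'_0$ are bounded, together with their inverses, on some $\TT^d_\dt$.

We have $\psi(jI_0',a)=\eta_a^{(j)}(0,I_0')$, which is holomorphic in $a$. The points $jI_0'$ are dense, and $\psi$ is equicontinuous in $\th'$. So $\psi$ is holomorphic in $a$ for all real $\th'$. Its Fourier series in $\th'$ then shows that it is jointly holomorphic. Thus $\psi$ solves \eqref{cob} on the torus $I=I_0$. Since $I_0$ lies in no $S_K$, it is regular by Proposition~\ref{criterion}.

In particular, $\Omega$ is dense in $U$.

\subsubsection{Uniform bounds}

Now let $I_0\in U$ be arbitrary. Apply Propositions~\ref{growth} and~\ref{bounded} to $\eta$ and to $\eta^{-T}$. We obtain $\dt$ and $C$ such that $\|(\eta^{(N)})^{\pm1}\|\le C$ on $\D_N(\dt)$ for all $N$.

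Let $I\in\Omega$ with $|I-I_0|<\dt$, and put $I_N(\th)=(\lfloor NI\rfloor+\th)/N$. For $\th\in\RR^d$, the normalized solution satisfies
$$
\eta^{(N)}(0,I_N(\th))=\phi(\th,I_N(\th))\longrightarrow\phi(\th,I).
$$
On any compact subset of $\{|\Im\th|<\dt\}$ and for large $N$, the left side and its inverse are holomorphic in $\th$ and bounded by $C$. By Vitali's theorem, $\phi(\cdot,I)^{\pm1}$ are holomorphic and bounded by $C$ on $\TT^d_\dt$.

\subsubsection{Conclusion}

For $I\notin\Omega$, use Montel's theorem to define $\phi(\cdot,I)$ as a limit of $\phi(\cdot,I_j)$ along some sequence $I_j\to I$ in $\Omega$. This limit solves \eqref{cob} on its torus, and it inherits the bounds above.

By compactness, these bounds are uniform on any $V\Subset U$. Proposition~\ref{criterion} then gives a single $K$ such that $V\setminus S_K\subset\Omega$. This proves $(B)$. \qed

\subsection{Proof of Theorem~\ref{second}}

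Clearly $(D)$ implies $(B)$ and $(C)$.

Assume $(B)$. At $r=p/q$ we have
$$\eta^{(q)}(\th,I)=\phi(\th+qI,I)\,\phi(\th,I)^{-1}+O(|I-r|^2).$$
So POC holds, and $A^r=\partial_\th\phi\cdot\phi^{-1}|_{I=r}$ is flat.

Assume $(C)$. Then POC holds, and $\eta_{jp,jq}(\th,J)\to\phi(\th+J,r)\phi(\th,r)^{-1}$ as $j\to\infty$. By Lemma~\ref{connection}(a), applied to $(\eta_{p,q},0)$, this limit equals $\eta_{A^r}$. Hence $\phi(\cdot,r)$ is analytic, and $A^r$ is flat.

Assume $(A)$, and let $I_0\in U$. By Theorem~\ref{main}, a conjugacy depending only on $\th$ makes $\eta(\cdot,I_0)=\Id$. It changes the connections $A^r$ by a gauge transformation, so they remain flat. By Lemma~\ref{connection}(a), their limit $\bar A$ is flat. By Lemma~\ref{connection}(b), $I_0$ is regular. Thus $\Omega=U$, which is $(D)$. \qed

\subsection{Proof of Corollary~\ref{families}}

A rational $r=p/q$ is regular if and only if $A^r$ is flat. One direction was shown above. The other follows from Lemma~\ref{connection}(b) for $(\eta_{p,q},0)$, together with Lemma~\ref{rescale}.

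The set of $\eps$ for which $r$ is regular is therefore closed. It is open by Proposition~\ref{local}, and it is nonempty. So $A^r$ is flat for all $r$ and all $\eps$, and Theorem~\ref{second} applies. \qed

\section{Lie groups and the exceptional set}\label{sec:Lie}

Suppose that $\eta$ takes values in a closed subgroup $H\subset GL(n,\CC)$. On $\Omega$ we have $\phi(jI,I)=\eta^{(j)}(0,I)\in H$. By density, $\phi$ takes values in $H$ on $\TT^d\times\Omega$, and so do the limits that define it elsewhere. Hence Theorems~\ref{main} and \ref{second} hold for every closed linear group. This includes $SL(n,\RR)$, the symplectic groups, and all compact Lie groups.

We finish by checking that the set $S_K$ is needed. The construction is Ward's one-soliton \cite{War} in its doubly periodic form \cite{DT}; compare the B\"acklund transformations of \cite{Pat}.

Let $d=2$, $z=\th_1+i\th_2$ and $w=I_1+iI_2$. Let $P(\th)$ be the orthogonal projection of $\CC^2$ onto the line $[1:\wp(z)]$, where $\wp$ is the Weierstrass function of the square lattice. Since this line depends holomorphically on $z$, we have $\partial_{\bar z}P\cdot P=0$ and $\partial_zP\cdot P=\partial_zP$. For $I\ne0$, put
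$$
\phi(\th,I)=\Id-P(\th)+\frac w{\bar w}\,P(\th).
$$
Using $I\cdot\partial_\th=w\partial_z+\bar w\partial_{\bar z}$, we find
$$
(I\cdot\partial_\th\phi)\,\phi^{-1}=(w-\bar w)(\partial_zP+\partial_{\bar z}P)=I\cdot A,\qquad A=(0,\,2i\,\partial_1P).
$$
The cocycle $\eta=\eta_A$ is real-analytic on $\TT^2\times\RR^2$, with values in $SU(2)$. It equals $\phi\circ f\cdot\phi^{-1}$ for $I\neq0$ and $\Id$ for $I=0$, so it satisfies POC.

However, $A^0=A$ is not flat, because $\partial_1^2P\not\equiv0$. By Theorem~\ref{second}, no solution is continuous near the torus $I=0$. Adding variables on which $\eta$ does not depend gives, for every $d\ge2$, an exceptional set of codimension exactly two.

\end{document}
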